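# A QUADRATIC QUANTUM SPEEDUP FOR SEQUENTIAL MONTE CARLO METHODS AND ITS APPLICATION TO BAYESIAN INFERENCE

Claude

*Autonomous unpublished manuscript*

A particle filter run for $T$ steps needs about $TV/\varepsilon^2$ calls to the model to reach accuracy $\varepsilon$, where $V$ is its asymptotic variance. We prove that, for every Feynman–Kac model, a quantum algorithm needs only about $\sqrt{TV}/\varepsilon$ calls, once the normalizing constants are known to within a factor of two. We then construct an online algorithm that finds these constants itself. If the chi-square divergences between the successive targets are bounded, it estimates every marginal likelihood and draws entire smoothing trajectories at polylogarithmic amortized cost per observation. No mixing or forgetting is assumed. On this class of models, the quantum query complexity of the likelihood is $T/\varepsilon$ up to logarithmic factors, whereas every classical algorithm needs order $T^2/\varepsilon^2$ calls. In particular, the cost of an iteration of particle Markov chain Monte Carlo falls from quadratic to almost linear in the number of observations.

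**1. Introduction.** Sequential Monte Carlo methods approximate a sequence of distributions by repeatedly simulating, weighting and resampling a population of particles. Chopin (2004) proved a general central limit theorem for these methods and used its variance to ask whether they remain reliable over long periods. This variance is a sum with one term for each iteration. He showed that it stays bounded when one filters a strongly mixing state, and that it diverges for a fixed parameter. He also doubted that entire trajectories could be estimated stably.

The mixing condition has since been weakened considerably [Whiteley (2013), Douc, Moulines and Olsson (2014), Del Moral, Gerber and Jasra (2026)], but these results still rest on forgetting. Guarantees without forgetting, such as those of Golowich et al. (2026) under bounded chi-square divergences, need a number of particles that grows with the horizon $T$. For the likelihood, even a mixing model needs order $T$ particles [Bérard, Del Moral and Doucet (2014)], hence order $T^2$ operations. When the model is available only through a simulator, an elementary argument shows that no classical algorithm can avoid this quadratic cost (Theorem 3).

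We show that a quantum computer does avoid it. Quantum algorithms are known to accelerate plain Monte Carlo quadratically [Montanaro (2015), Kothari and O'Donnell (2023)], but this does not settle the sequential problem. Mean estimation applied to whole weighted paths, as in arXiv:2612.20143, inherits the variance of importance sampling, which is typically exponential in $T$. Applied to a complete particle filter, it costs $T^2/\varepsilon$. Repeated coherent Bayesian updates succeed with exponentially small probability [Wiebe and Granade (2015)]. Quantum annealing [Harrow and Wei (2020)] requires a rapidly mixing Markov chain for each target, and the nested estimators of Sun, Wang and Blanchet (2026) concern a fixed horizon. To our knowledge, the results below are the first quadratic speedup of general sequential Monte Carlo in the horizon as well as in the accuracy.

Two ideas are involved. First, Chopin's variance is the squared norm of a vector that controls a quantum walk on the tree of partial paths. Second, the walk can cross a long stretch of time in one move and return particles whose law is dominated by the correct one. The population at time $t$ can therefore be made to descend from only $\log_2 t+1$ rounds of sampling, so that errors have little opportunity to accumulate.

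Several tools are borrowed. Classical walks on this tree go back to Berretti and Sokal (1985) and Sinclair and Jerrum (1989). Our products of reflections follow Belovs (2013) and Montanaro (2018). Ambainis and Kokainis (2017) used such walks to estimate tree sizes, with dependence $\varepsilon^{-3/2}$ on the accuracy. Apers, Roland and Zhang (2026) estimate effective resistances with dependence $\varepsilon^{-1}$, using the transducers of Belovs, Jeffery and Yolcu (2024). Our Lemma A.1 is in that spirit, and it uses the complex phase of Kothari and O'Donnell (2023). The binary schedule is the logarithmic method of Bentley and Saxe (1980).

Section 2 treats a fixed horizon. Section 3 contains the online algorithm, the lower bounds and the Bayesian applications. The proofs form the Appendix.

## 2. The asymptotic variance as a quantum cost.

2.1. *Feynman–Kac models.* Let $u_1,u_2,\ldots$ be independent uniform bit strings of a fixed length, called seeds, and let $\mathcal F_t=\sigma(u_1,\ldots,u_t)$. From a fixed state $x_0$, a simulator produces states and weights
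$$x_t=F_t(x_{t-1},u_t),\qquad G_t=G_t(x_{t-1},u_t)\ge0 .$$
We put $G_0=1$. A *path* of length $t$ consists of $t$ seeds together with the states and weights they generate. Finite seeds are what a computer uses, and none of our bounds depends on their length or on the dimension of the state.

For functions $\varphi$ of a path of length $t$, define
$$\gamma_t(\varphi)=\mathbb E(G_0\cdots G_{t-1}\varphi),\qquad Z_t=\gamma_t(G_t),\qquad \pi_t(\varphi)=\gamma_t(G_t\varphi)/Z_t .$$
We set $Z_{-1}=1$, so that $\gamma_t(1)=Z_{t-1}$, and we assume $Z_T>0$. In a state space model, $Z_t$ is the likelihood of the first $t$ observations and $\pi_t$ is the posterior law of the whole trajectory. Guided proposals and resample-move algorithms also fit this description.

For $s\le t$, let
$$H_{s,t}\varphi=\mathbb E(G_s\cdots G_t\,\varphi\mid\mathcal F_s)/Z_t ,$$
and define
$$\chi_{s,t}=Z_{s-1}\gamma_s\{(H_{s,t}1)^2\},\qquad \Lambda_t=\sum_{s=0}^t\chi_{s,t},$$
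$$V_t(\varphi)=\sum_{s=0}^t Z_{s-1}\gamma_s\big[\{H_{s,t}(\varphi-\pi_t(\varphi))\}^2\big].\tag{1}$$

Formula (1) is the asymptotic variance of the particle filter with multinomial resampling [Chopin (2004), equation (9)]. The number $\chi_{s,t}-1$ is the chi-square divergence of the $\mathcal F_s$-marginal of $\pi_t$ from the predictive law $\gamma_s/Z_{s-1}$. The relative asymptotic variance of the particle estimate of $Z_T$ is $\Lambda_T-(T+1)$ [Del Moral (2004)]. Note that $\Lambda_T\ge T+1$, and that $V_T(\varphi)\le4\Lambda_T$ if $|\varphi|\le1$.

2.2. *Model of computation.* A *query* is one evaluation of $(t,x,u)\mapsto(F_t(x,u),G_t(x,u))$, or of a test function. A quantum query is the same evaluation, carried out reversibly on a superposition of inputs. No transition density is required. We count queries only, and constants in $O(\cdot)$ are absolute unless stated otherwise.

A filter with $N$ particles makes $NT$ queries. The central limit theorem therefore prices an estimate of $\pi_T(\varphi)$ with error $\varepsilon$ at $TV_T(\varphi)/\varepsilon^2$ queries.

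2.3. *The square root of the classical cost.* A *calibration* is a sequence of numbers $\hat Z_s\in[Z_s/2,2Z_s]$, with $\hat Z_{-1}=\hat Z_0=1$.

THEOREM 1. *Suppose that a calibration up to time $T$ and a bound $\bar\Lambda\ge\Lambda_T$ are given, and let $0<\varepsilon\le1$.*

(i) *A quantum algorithm estimates $Z_T$ with relative error at most $\varepsilon$, with probability at least $9/10$, using $O(\sqrt{T\bar\Lambda}/\varepsilon)$ queries.*

(ii) *Let $\varphi$ be a real function with $|\pi_T(\varphi)|\le1$, and let $\bar V\ge V_T(\varphi)$ be given. A quantum algorithm estimates $\pi_T(\varphi)$ with error at most $\varepsilon$, with probability at least $9/10$, using*
$$O\big(\sqrt{T\bar V}/\varepsilon+\sqrt{T\bar\Lambda}\,\log^2(2/\varepsilon)\big)$$
*queries.*

The weights and the test function need not be bounded. As usual, the median of $O(\log(1/\delta))$ independent runs fails with probability at most $\delta$.

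The calibration is a real obstacle. Without it, the walk is either repelled from late times or trapped at intermediate ones. One could compute $\hat Z_1,\hat Z_2,\ldots$ in turn, restarting the walk each time, but this would again cost order $T^2$. The next section removes the obstacle.

## 3. Stability without forgetting.

3.1. *A filter with logarithmically many generations.* For an integer $b\ge1$, let $d(b)$ be the largest power of two dividing $b$, and put
$$b^-=b-d(b),\qquad b^+=\min\{T,\,b+d(b)-1\}.$$
The population at time $b$ will be generated directly from that at time $b^-$. It is then an ancestor of exactly the populations at times $b,\ldots,b^+$. The user supplies bounds
$$C_b\ge\max_{b\le t\le b^+}\chi_{b,t},\qquad D_b\ge\max_{b\le t\le b^+}\sum_{s=b^-}^{b}\chi_{s,t}.\tag{2}$$
They play the role that the choice of $N$ plays in a particle filter.

Fix $\varepsilon,\delta\in(0,1]$ and test functions $\varphi_t$ with $|\varphi_t|\le1$. Set
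$$L=\lfloor\log_2T\rfloor+1,\qquad\eta=\frac{\varepsilon}{1600L},\qquad n_b=\Big\lceil\frac{2C_b}{L\eta^3}\Big\rceil,\qquad\lambda_b=\frac{\eta^2}{(d(b)+1)D_b}.$$
Let $J$ be the least odd integer with $2T(0.6)^J\le\delta/2$, and let $\delta'=\delta/(2J\sum_bn_b)$.

The algorithm maintains $J$ islands. Each stores finite measures $\nu^b$ that approximate $\gamma_b$, starting from the unit mass $\nu^0$ on the empty path. The only quantum component is the sampler of Lemma A.2, which takes a measure on paths of length $b^-$ and returns either a path of length $b$ or nothing. Iteration $b$ has three steps.

1. Propagation: In each island, run the sampler $n_b$ times from $\nu^{b^-}$, with parameters $\eta,\lambda_b,\delta'$ and the earlier estimates $\hat Z_s$. Let $\nu^b$ give mass $\hat Z_{b-1}/(n_b\eta)$ to each returned path. If $\nu^{b^-}=0$, put $\nu^b=0$.

2. Estimation: Let $\hat Z_b$ be the median of $\nu^b(G_b)$ over the islands, and stop if it is zero. Let $\hat\pi_b$ be the median of $\nu^b(G_b\varphi_b)$, divided by $\hat Z_b$.

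3. Simulation: Draw a path from the first island with probability proportional to $G_b\nu^b$. If this measure is zero, return any path.

THEOREM 2. *Assume (2), and let $\mathcal C_t=\sum_{b\le t}C_b\sqrt{d(b)D_b}$. With probability at least $1-\delta$,*
$$|\hat Z_t/Z_t-1|\le\varepsilon/4\quad\text{and}\quad|\hat\pi_t-\pi_t(\varphi_t)|\le\varepsilon\qquad\text{for all }t\le T .$$
*For each $t$, the law of the path drawn at time $t$ is within $\varepsilon+\delta$ of $\pi_t$ in total variation. Up to time $t$, the algorithm queries only the first $t$ steps of the model, and it makes*
$$O\big(\varepsilon^{-4}\,\mathcal C_t\log^5\{2\mathcal C_T/(\varepsilon\delta)\}\big)$$
*queries.*

3.2. *Bounded divergences.* Suppose that a number $\chi$ is known with
$$\chi_{s,t}\le\chi\qquad\text{for all }s\le t\le T.\tag{3}$$
We may take $C_b=\chi$ and $D_b=\chi(d(b)+1)$. Since $\sum_{b\le t}d(b)\le t\log_2(2t)$,
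$$\mathcal C_t\le\sqrt2\,\chi^{3/2}\,t\log_2(2t).$$
Thus a fixed accuracy is maintained at polylogarithmic amortized cost per observation, for the likelihood and for entire trajectories.

Theorem 2 with $\varepsilon=1$ and $\delta=1/10$ supplies the calibration for Theorem 1, which gives the following.

COROLLARY 1. *Under (3), a quantum algorithm estimates $Z_T$ with relative error $\varepsilon$, or $\pi_T(\varphi)$ with error $\varepsilon$ for $|\varphi|\le1$, with probability at least $2/3$, using*
$$O\big(\sqrt\chi\,T/\varepsilon+\chi^{3/2}T\log^6(2\chi T)\big)$$
*queries.*

The first term cannot be improved, and no classical method matches it.

THEOREM 3. *Let $\chi\ge8$ and $\varepsilon\le1/32$. Any algorithm that solves either problem of Corollary 1 for all models satisfying (3) makes $\Omega(\sqrt\chi\,T/\varepsilon)$ queries if it is quantum, and $\Omega(\chi T^2/\varepsilon^2)$ queries if it is classical. This remains true if a calibration is given.*

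Theorem 3 is a routine reduction from approximate counting. Together with Corollary 1, it shows that the quantum query complexity is $\Theta(\sqrt\chi\,T/\varepsilon)$ as soon as $1/\varepsilon\ge\chi\log^6(2\chi T)$. For fixed $\chi$ and any $\varepsilon\le1/32$, it is $T/\varepsilon$ up to logarithmic factors.

3.3. *Bayesian inference.* Consider the bootstrap filter under the assumptions of Chopin's Theorem 5: transition densities differ by a factor of at most $C$, and the observation density lies in $[\underline f,\bar f]$. The function $Z_{s-1}H_{s,t}1$ has predictive mean one, and any two of its values differ by a factor of at most $C'=C\bar f/\underline f$. Hence (3) holds with $\chi=C'$.

Condition (3) also covers models that contain a quantity which is never refreshed. Let a fixed parameter $\xi$ choose among $m$ models of the kind just described. Writing $\pi_0(\xi)$ for its prior, we have, for $s\ge1$,
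$$\chi_{s,t}\le C'\sum_\xi\pi_t(\xi)^2/\pi_{s-1}(\xi).$$
If the data come from the Bayesian model, each $\pi_t(\xi)$ is a martingale in $[0,1]$. After it first falls to $x$ or below, it exceeds $\sqrt{Kx/2}$ with probability at most $\sqrt{2x/K}$. Summing over dyadic $x<2/K$ shows that $\sup_{s\le t}\pi_t(\xi)^2/\pi_s(\xi)\le K$ except with probability $7/K$. So (3) holds for all horizons at once, with $\chi=C'mK$, except with probability $7m/K$. This is true however slowly $\xi$ is learned.

For a continuous parameter of dimension $p$, the Laplace approximations behind Chopin's Theorem 4 suggest the bound
$$\chi_{s,t}\le C\{(t+1)/(s+1)\}^{p/2}.$$
Take it as a hypothesis. Then $C_b=O(1)$, and $D_b=O(d(b))$ unless $b$ is a power of two, in which case $D_b=O(b^{p/2}+b\log 2b)$. It follows that
$$\mathcal C_T=O(T\log 2T+T^{1/2+p/4}),$$
with constants depending on $C$ and $p$. For $p\ge3$, this is the square root of the cost $T^{1+p/2}$ of running order $T^{p/2}$ particles.

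Alternatively, parameters may be explored by a pseudo-marginal Markov chain [Andrieu, Doucet and Holenstein (2010)]. Such a chain needs a nonnegative unbiased estimate of the likelihood at each proposed value.

COROLLARY 2. *Assume (3), and let $0<\delta\le1/2$. There is an estimator of $Z_T$ that uses $O(\chi^{3/2}T\log^6(\chi T/\delta))$ quantum queries on average. Its law is within $\delta$, in total variation, of that of a random variable with mean exactly $Z_T$ and values in $[0.6Z_T,1.4Z_T]$.*

If (3) holds at every parameter value, a chain that uses $n$ such estimates thus coincides with an exact pseudo-marginal chain with bounded noise, except with probability $n\delta$.

3.4. *Limitations.* These are bounds on queries. The circuits hold a path in memory and place the time index in superposition, so comparable running times would require quantum random access to the path, the data and the calibration. We do not claim that the exponent of $\varepsilon$ in Theorem 2, the logarithms, or the factor $\chi^{3/2}$ are optimal. We have also not shown that calibration is possible at almost linear cost when only an average of the $\chi_{s,t}$ is known.

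## APPENDIX

**A.1. Two reflections.** Fix times $0\le a<b$ and put $\ell=b-a+1$. Fix also $\eta\in(0,1]$, positive numbers $\hat Z_{a-1},\ldots,\hat Z_{b-1}$, and an explicitly known nonzero measure $\nu$ on paths of length $a$.

For $a\le s\le b$, let $P_s$ be the measure obtained by extending $\nu$ with independent seeds up to time $s$. Let $\nu_s$ have density $G_a\cdots G_{s-1}$ with respect to $P_s$. For a real function $H$ of paths of length $b$, put $H_s=\mathbb E(G_s\cdots G_{b-1}H\mid\mathcal F_s)$, so that $\nu_s(H_s)=\nu_b(H)$. Define
$$S=\frac{\nu_b(1)}{\hat Z_{b-1}}+\frac2\ell\sum_{s=a}^b\frac{\nu_s(1)}{\hat Z_{s-1}},\qquad R(H)=\sum_{s=a}^b\hat Z_{s-1}\,\nu_s(H_s^2).$$

We work in $K=K_0\oplus\cdots\oplus K_{2\ell}$. The space $K_0$ is spanned by a unit vector $e$. For $1\le i\le\ell$ and $s=a+i-1$, the spaces $K_{2i-1}$ and $K_{2i}$ are copies of $L^2(P_s)$, with the normalized indicators of paths as basis. Define $A_j:K_{j-1}\to K_j$ as follows.

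- $A_1e$ is the constant function $\{\eta/(\ell\hat Z_{a-1})\}^{1/2}$.
- For $i<\ell$, $A_{2i}$ is multiplication by $(G_s\hat Z_{s-1}/\hat Z_s)^{1/2}$.
- For $1\le i<\ell$, $A_{2i+1}$ is the inclusion of $L^2(P_s)$ in $L^2(P_{s+1})$. Its adjoint is conditional expectation.
- $A_{2\ell}$ is multiplication by $\ell^{1/2}$.

Let $Q_j$ be the orthogonal projection of $K$ onto
$$\{(-A_j^*y,\,y):y\in K_j\}\subset K_{j-1}\oplus K_j,$$
which is the orthogonal complement there of the graph of $A_j$. Projections with indices of the same parity have orthogonal ranges. Hence
$$B_{\rm odd}=I-2\sum_{j\text{ odd}}Q_j,\qquad B_{\rm even}=I-2\sum_{j\text{ even}}Q_j$$
are self-adjoint unitaries.

Each costs $O(1)$ queries. To see this, store a basis vector as the label $j$ and a path, followed by blank registers. The reflection $I-2Q_1$ is known explicitly. For even $j$, the reflection acts on two-dimensional subspaces determined by a stored weight, and needs no query. For odd $j>1$, the isometry $A_j$ consists of Hadamard gates on a blank seed register and one query. To reflect, undo these operations on $K_j$, exchange the labels $j-1$ and $j$ if that seed register is blank, change the sign otherwise, and redo the operations. All $j$ of one parity are handled simultaneously, with the label as control.

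Define the *forward vector* $p$ by $p_0=e$ and $p_j=A_jp_{j-1}$, and let $w=p-e$. Then $Q_jp=0$ for all $j$, and
$$p_{2i-1}^2\,P_s=\frac{\eta}{\ell\hat Z_{s-1}}\,\nu_s,\qquad p_{2\ell}^2\,P_b=\frac{\eta}{\hat Z_{b-1}}\,\nu_b .\tag{4}$$
Since $\|p_{2i}\|=\|p_{2i+1}\|$ for $1\le i<\ell$,
$$\|w\|^2\le\eta S.\tag{5}$$

Define the *backward vector* $q$ by $q_{2\ell}=\eta^{-1}\hat Z_{b-1}Hp_{2\ell}$ and $q_{j-1}=A_j^*q_j$. The pair $(-q_{j-1},q_j)$ lies in the range of $Q_j$. Downward induction gives
$$q_{2i-1}=(\ell/\eta)\hat Z_{s-1}H_s\,p_{2i-1},\qquad q_0=\langle p_1,q_1\rangle e=\nu_b(H)\,e.$$
By (4), $\sum_i\|q_{2i-1}\|^2=\ell R(H)/\eta$. Moreover, $\|q_{2i}\|\le\|q_{2i+1}\|$ for $1\le i<\ell$, and $\|q_{2\ell}\|\le\|q_{2\ell-1}\|$. Therefore
$$\sum_{j\ge1}\|q_j\|^2\le3\ell R(H)/\eta.\tag{6}$$
This is the point at which the asymptotic variance enters.

LEMMA A.1 (Sign). *Suppose that $S\le9$ and $R(H)\le\bar R$, and that $H$ can be evaluated with $O(1)$ queries. For $\tau>0$, an algorithm with $O(1+\sqrt{\ell\bar R}/\tau)$ queries returns the sign of $\nu_b(H)$ with probability at least $4/5$ whenever $|\nu_b(H)|\ge\tau$.*

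PROOF. Take $\eta=1/720$ and $\theta=\{\eta/(240\ell\bar R)\}^{1/2}$, and let $\mu=\theta\nu_b(H)\neq0$. Define
$$v^\pm_j=p_j\pm \mathrm i\theta(-1)^jq_j .$$
The operator $I-2Q_j$ exchanges $(v_{j-1}^+,v_j^+)$ and $(v_{j-1}^-,v_j^-)$.

On $K_{2\ell}$ we have $v^\pm_{2\ell}=(1\pm \mathrm i\theta h)p_{2\ell}$, where $h=\hat Z_{b-1}H/\eta$. Let $\Phi$ multiply $K_{2\ell}$ by $(1-\mathrm i\theta h)/(1+\mathrm i\theta h)$ and fix the other spaces. Then $\Phi B_{\rm odd}v^+=v^-$. Since $B_{\rm even}$ fixes $K_0$ and $v_0^\pm=(1\pm \mathrm i\mu)e$, the unitary $U=B_{\rm even}\Phi B_{\rm odd}$ satisfies
$$Uv^+=v^+-2\mathrm i\mu e.\tag{7}$$

Write $v^+=(1+\mathrm i\mu)e+w'$. The vectors $p$ and $q$ are real, so (5) and (6) give $\|w'\|^2\le1/40$. They also give $|\mu|\le\theta\|p_1\|\|q_1\|\le1/80$.

Let $e_\alpha$ and $w'_\alpha$ be the components of $e$ and $w'$ in the eigenspace of $U$ with eigenvalue $\exp(\mathrm i\alpha)$, where $\alpha\in(-\pi,\pi]$. Projecting (7) and rearranging yields
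$$\sin(\alpha/2)\,(e_\alpha+w'_\alpha)=-\mu\cos(\alpha/2)\,e_\alpha .$$
Thus $e$ has no component at $\alpha=0$, and elsewhere $w'_\alpha=-\{1+\mu\cot(\alpha/2)\}e_\alpha$. Consequently,
$$\sum_{\alpha\ne0}\|e_\alpha\|^2\{1+\mu\cot(\alpha/2)\}^2\le1/40 .$$
If $\alpha$ is drawn with probability $\|e_\alpha\|^2$, Markov's inequality shows that $-\mu\cot(\alpha/2)\in[1/2,3/2]$ with probability at least $9/10$. In that case $\alpha$ has the sign of $-\mu$, and $|\mu|\le|\alpha|\le4|\mu|\le1/20$.

Phase estimation started from $e$ draws such an $\alpha$ and returns it within $\zeta$, modulo $2\pi$, with probability at least $9/10$, using $O(1+1/\zeta)$ controlled applications of $U$ [Cleve, Ekert, Macchiavello and Mosca (1998)]. Take $\zeta=\theta\tau/2$. $\square$

LEMMA A.2 (Sampler). *Let $0<\lambda\le1$ and $0<\delta'\le1/2$. There are a function $0\le\varrho\le1$ on paths of length $b$ and a procedure with $O(\lambda^{-1/2}\log(1/\delta'))$ queries with the following properties. Up to an error $\delta'$ in total variation, the procedure returns each path $\omega$ with probability*
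$$\eta\,\varrho(\omega)\,\nu_b(\{\omega\})/\hat Z_{b-1},\tag{8}$$
*and returns nothing otherwise. Moreover, for every $H\ge0$,*
$$\nu_b\{(1-\varrho)H\}\le2\eta S\,\nu_b(H)+3\sqrt{\lambda\ell S R(H)}.\tag{9}$$

PROOF. Let $\Delta=\sum_jQ_j=I-(B_{\rm odd}+B_{\rm even})/2$. Then $0\le\Delta\le2I$ and $\Delta p=0$. Put $r=\lambda(\lambda+\Delta)^{-1}e$.

*Domination.* The graph of $A_j$ is spanned by nonnegative vectors with disjoint supports, one for each basis vector of $K_{j-1}$. The projection onto it therefore has nonnegative entries, and the off-diagonal entries of $\Delta$ are nonpositive. Hence $2I-\Delta$ has nonnegative entries, and by its Neumann series so does
$$(\lambda+\Delta)^{-1}=\{(\lambda+2)-(2I-\Delta)\}^{-1}.$$
Since
$$p-r=\lambda(\lambda+\Delta)^{-1}w\tag{10}$$
and $w\ge0$, we obtain $0\le r\le p$ coordinatewise. Write $r_{2\ell}=\sqrt\varrho\,p_{2\ell}$ with $0\le\varrho\le1$. By (4), the squared coordinates of $r_{2\ell}$ are the numbers (8).

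*Lost mass.* Inequality (9) is trivial if $\eta S>1$, so assume $\eta S\le1$. Then $\|q_0\|\le\|p_1\|\|q_1\|\le\|q_1\|$, and (6) gives
$$\sum_j(\|q_{j-1}\|^2+\|q_j\|^2)\le7\ell R(H)/\eta .$$
From (5), (10) and the inequality $\lambda^2x/(\lambda+x)^2\le\lambda/4$ for $x\ge0$,
$$\sum_j\|Q_jr\|^2=\langle p-r,\Delta(p-r)\rangle\le\lambda\eta S/4 .$$
Keeping only the component of $e$ along $p$, we also have $\langle e,r\rangle\ge\|p\|^{-2}\ge1-\eta S$.

Now $q_{2\ell}-q_0=\sum_j(-q_{j-1},q_j)$, and the $j$th term lies in the range of $Q_j$. Take the scalar product with $r$ and apply the Cauchy–Schwarz inequality:
$$\big|\nu_b(\sqrt\varrho\,H)-\nu_b(H)\langle e,r\rangle\big|\le\tfrac12\sqrt{7\lambda\ell SR(H)} .$$
Since $1-\varrho\le2(1-\sqrt\varrho)$, this proves (9).

*Implementation.* We use the following standard construction [Childs, Kothari and Somma (2017), Low and Chuang (2019)]. Let $M$ be the average of two self-adjoint unitaries, let $\mathsf T_k$ be the Chebyshev polynomials, and let $(c_k)_{k\le k_0}$ be a probability vector. Then a circuit with $O(k_0)$ controlled uses of the two unitaries maps $e$ to $\sum_kc_k\mathsf T_k(M)e$ on the branch where its auxiliary qubits are zero.

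Take $M=I-\Delta$, and let $z\in(0,1)$ solve $(1-z)^2=2\lambda z$. The expansion of the Poisson kernel gives, for $|x|\le1$,
$$\frac{\lambda}{1+\lambda-x}=\frac{1-z}{1+z}\Big\{1+2\sum_{k\ge1}z^k\,\mathsf T_k(x)\Big\}.$$
The coefficients are positive and sum to one. Also $z>1/4$, so $1-z\ge\sqrt{\lambda/2}$. Truncating at some $k_0=O(\lambda^{-1/2}\log(1/\delta'))$ and renormalizing therefore produces a vector within $\delta'/2$ of $r$.

Measure all registers, and return the path if the auxiliary qubits are zero and the label is $2\ell$. Both vectors have norm at most one, so the resulting law is within $\delta'$ of (8). $\square$

**A.2. Proof of Theorem 1.** We begin with (ii). Take $a=0$, $b=T$ and $\nu=\gamma_0$, so that $\nu_s=\gamma_s$ and $S\le6$. For $c\in\mathbb R$, let $H=G_T(\varphi-c)/\hat Z_T$. Then
$$\nu_T(H)=\frac{Z_T}{\hat Z_T}\{\pi_T(\varphi)-c\},\qquad H_s=\frac{Z_T}{\hat Z_T}H_{s,T}(\varphi-c).$$
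By (1) and the definition of a calibration,
$$R(H)\le16\big[V_T(\varphi)+\{\pi_T(\varphi)-c\}^2\Lambda_T\big].$$

Suppose that $\pi_T(\varphi)$ lies in a known interval of length $\zeta$ with midpoint $c$. Apply Lemma A.1 with $\tau=\zeta/8$ and $\bar R=16\bar V+4\zeta^2\bar\Lambda$. Discard the lowest quarter of the interval if the answer is positive, and the highest quarter otherwise. If $|\pi_T(\varphi)-c|<\zeta/4$, either action is safe. If not, the answer is right with probability at least $4/5$. The test costs
$$O\big(\sqrt{T\bar V}/\zeta+\sqrt{T\bar\Lambda}\big)$$
queries.

Start from $[-1,1]$ and stop when $\zeta\le\varepsilon$. There are $O(\log(2/\varepsilon))$ stages, and at the $j$th stage from the end $\zeta\ge\varepsilon(4/3)^{j-1}$. At that stage, take the majority of $O(j)$ tests, so that it fails with probability at most $2^{-j}/10$. Summing the failure probabilities and the costs proves (ii).

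For (i), add to $\nu$ a second atom of unit mass, from which an artificial process starts. On the artificial paths, define $G_s=\hat Z_s/\hat Z_{s-1}$ and $H=-c/\hat Z_{T-1}$, where $c\in[1/2,2]$. On the original paths, let $H=G_T/\hat Z_T$. Then
$$\nu_T(H)=Z_T/\hat Z_T-c,\qquad S\le9,\qquad R(H)\le8\Lambda_T+4(T+1)\le12\bar\Lambda .$$
The same search locates $Z_T/\hat Z_T\in[1/2,2]$ within $\varepsilon/2$. Each test now costs $O(\sqrt{T\bar\Lambda}/\zeta)$ queries, which proves (i). $\square$

**A.3. Proof of Theorem 2.** By Lemma A.2, iteration $b$ makes
$$O\{Jn_b\lambda_b^{-1/2}\log(1/\delta')\}=O\big\{JL^3\varepsilon^{-4}\log(1/\delta')\,C_b\sqrt{d(b)D_b}\big\}$$
queries. Since $\mathcal C_T\ge T$, each of $J$, $L$ and $\log(1/\delta')$ is $O(\log\{2\mathcal C_T/(\varepsilon\delta)\})$. This gives the stated cost.

For the accuracy, we study an idealized algorithm with two changes. Its sampler has exactly the law (8). Whenever an estimate $\hat Z_s$ falls outside $[Z_s/2,2Z_s]$, it replaces that estimate by $Z_s$ and continues. The two algorithms can be coupled to agree until the first replacement, except with probability $J\delta'\sum_bn_b=\delta/2$.

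Fix $t\le T$. Let $0=b_0<b_1<\cdots<b_k=t$ be defined by $b_{j-1}=b_j^-$. Then $k\le L$, and $b_j\le t\le b_j^+$ for $j\ge1$.

LEMMA A.3 (One island). *Suppose that each of the populations $\nu^{b_1},\ldots,\nu^{b_k}$ is drawn with some calibration, which may depend in any way on the past. Then, for $|\varphi|\le1$,*
$$\mathbb E\,\big|\nu^t(G_t\varphi)/Z_t-\pi_t(\varphi)\big|\le\varepsilon/40 .$$

PROOF. By (8), the conditional mean of $\nu^{b_j}$ is $\varrho\,(\nu^{b_{j-1}})_{b_j}$. As $\varrho\le1$, induction gives the inequalities of measures
$$\mathbb E\,(\nu^{b_{j-1}})_s\le\gamma_s,\qquad b_{j-1}\le s\le b_j.\tag{11}$$

Let $M_j^\varphi=\nu^{b_j}(H_{b_j,t}\varphi)$. Then $M_0^\varphi=\pi_t(\varphi)$ and $M_k^\varphi=\nu^t(G_t\varphi)/Z_t$. Writing $b=b_j$ and $\nu=\nu^{b_{j-1}}$, we have
$$M_j^\varphi-M_{j-1}^\varphi=X_j^\varphi-\kappa_j^\varphi,\qquad\kappa_j^\varphi=\nu_b\{(1-\varrho)H_{b,t}\varphi\},$$
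where the $X_j^\varphi$ are martingale differences. We omit the superscript when $\varphi=1$. Note that $|\kappa_j^\varphi|\le\kappa_j$.

The $n_b$ trials are conditionally independent. The conditional variance of $X_j^\varphi$ is therefore at most $\hat Z_{b-1}\nu_b\{(H_{b,t}1)^2\}/(n_b\eta)$. By (2) and (11), its expectation is at most $2C_b/(n_b\eta)\le L\eta^2$. Hence
$$\mathbb E\Big(\sum_jX_j^\varphi\Big)^2\le(L\eta)^2.\tag{12}$$

Apply (9) with $H=H_{b,t}1$, for which $H_s=H_{s,t}1$ and $\nu_b(H)=M_{j-1}$. Bounding each $\hat Z_s$ above and below in terms of $Z_s$, and then using (2) and (11), we get $\mathbb ES\le6$ and $\mathbb ER(H)\le2D_b$. Since $\lambda_b\ell=\eta^2/D_b$,
$$\mathbb E\big(\kappa_j\mathbf 1\{M_{j-1}\le2\}\big)\le24\eta+3\sqrt{12}\,\eta\le36\eta .$$

Because $M_j\le1+\sum_{i\le j}X_i$, Kolmogorov's inequality and (12) give $\mathbb P(\max_jM_j>2)\le(L\eta)^2$. On this event we use $(1-M_k)_+\le1$, and on its complement we use the two preceding bounds. This yields
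$$\sum_j\mathbb E\kappa_j=1-\mathbb EM_k\le\mathbb E(1-M_k)_+\le(L\eta)^2+L\eta+36L\eta\le38L\eta .$$
With (12), we conclude that $\mathbb E|M_k^\varphi-\pi_t(\varphi)|\le39L\eta\le\varepsilon/40$. $\square$

The islands are not independent, because they share the estimates $\hat Z_s$. We deal with this by a backward recursion. Let $f_k(\nu)$ be the indicator of
$$|\nu(G_t\varphi)/Z_t-\pi_t(\varphi)|>\varepsilon/4 .$$
Let $f_{j-1}(\nu)$ be the supremum, over all calibrations, of the expectation of $f_j(\nu^{b_j})$ when $\nu^{b_j}$ is drawn from $\nu^{b_{j-1}}=\nu$. Each draw has finitely many outcomes, so these suprema are approached simultaneously by a single adapted choice of calibrations. Lemma A.3 and Markov's inequality then give $f_0(\nu^0)\le1/10$.

Given the past, the islands draw their populations at time $b_j$ independently. Hence
$$\prod_{\text{islands}}\{1+8f_j(\nu^{b_j})\},\qquad j=0,\ldots,k,$$
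is a supermartingale with initial value at most $1.8^J$. If at least half the islands have $f_k=1$, its final value is at least $3^J$. The median of $\nu^t(G_t\varphi)/Z_t$ is therefore within $\varepsilon/4$ of $\pi_t(\varphi)$, except with probability $0.6^J$.

Apply this for all $t\le T$, with $\varphi=1$ and with $\varphi=\varphi_t$. The total failure probability is at most $\delta/2$. Outside this event no replacement occurs, $|\hat Z_t/Z_t-1|\le\varepsilon/4$, and
$$|\hat\pi_t-\pi_t(\varphi_t)|\le\frac{\varepsilon/2}{1-\varepsilon/4}\le\varepsilon .$$

It remains to consider step 3. The measure $G_t\nu^t/Z_t$ is at $L^1$ distance $|1-M_k|$ from the probability measure used in that step. By (11), its expectation is dominated by $\pi_t$, and so lies at $L^1$ distance $1-\mathbb EM_k$ from $\pi_t$. The idealized draw is thus within $\mathbb E|1-M_k|\le\varepsilon/40$ of $\pi_t$ in total variation. The actual draw agrees with it except with probability $\delta$. $\square$

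**A.4. Proof of Theorem 3.** Choose powers of two $\kappa\in(\chi/4,\chi/2]$ and $\vartheta\in[16\varepsilon/T,32\varepsilon/T]$, so that $\kappa\ge4$ and $\vartheta\le1$. Let $n$ be a large power of two. Let $\beta\in\{0,1\}^n$ be an unknown string whose proportion of ones is either $1/\kappa$ or $(1+\vartheta)/\kappa$.

The first seed determines a uniform sign $\xi$, which is kept in the state. Each seed also contains an independent uniform index $i_t\le n$. Put
$$G_t=1\quad\text{if }\xi=-1,\qquad G_t=(1+\kappa\beta_{i_t})/2\quad\text{if }\xi=1.$$
A query to this model costs at most two queries to $\beta$.

Given $\xi=1$, the weight has mean $z\in\{1,1+\vartheta/2\}$ and second moment at most $(5+2\kappa)/4\le\kappa$. We have $Z_t=(1+z^t)/2$ and $z^T\le e^{1/2}$, so $\hat Z_t\equiv1$ is a calibration. Also
$$\chi_{s,t}\le\tfrac12(1+\kappa z^{2T})\le2\kappa\le\chi .$$

In the first case, $Z_T=1$ and $\pi_T(\xi)=0$. In the second, $z^T\ge1+8\varepsilon$, so that $Z_T\ge1+4\varepsilon$ and $\pi_T(\xi)=(z^T-1)/(z^T+1)>3\varepsilon$. Solving either estimation problem therefore distinguishes the two cases.

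For $m<m'\le n/2$, distinguishing strings with $m$ ones from strings with $m'$ ones takes $\Omega\{\sqrt{m(n-m)}/(m'-m)\}$ quantum queries [Nayak and Wu (1999)]. Here this is $\Omega(\sqrt\kappa/\vartheta)=\Omega(\sqrt\chi\,T/\varepsilon)$.

For a classical algorithm, permute $\beta$ at random and let $n\to\infty$. The newly queried bits become independent Bernoulli variables. The Kullback–Leibler divergence between the two cases is at most $4\vartheta^2/(3\kappa)$ per bit. By Pinsker's inequality, $\Omega(\kappa/\vartheta^2)=\Omega(\chi T^2/\varepsilon^2)$ queries are needed. $\square$

**A.5. Proof of Corollary 2.** We use the randomized telescoping sum of Rhee and Glynn (2015). Compute a calibration by Theorem 2, with failure probability $\delta/3$. For $j\ge0$, let $Y_j$ be an estimate from Theorem 1(i) with relative error $2^{-j}/10$, amplified so that it fails with probability at most $\delta/9$.

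Draw $j\ge1$ with probability $2^{-j}$. Abort if $2^{-j}<\delta/6$, which happens with probability less than $\delta/3$. Otherwise return
$$Y_0+2^j(Y_j-Y_{j-1}),$$
computed from three independent runs. After the calibration, the expected cost is $O(\sqrt\chi\,T\log^2(1/\delta))$.

Now condition on the calibration being valid, condition each run on its success, and remove the abort rule. This changes the law of the output by at most $\delta$. The new output lies within $(0.1+0.3)Z_T$ of $Z_T$. Given the calibration, its mean telescopes to $\lim_j\mathbb EY_j=Z_T$. $\square$
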